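\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\oH}{\mathring{\mathsf{H}}}
\newcommand{\HIK}{\mathscr{H}^{\mathrm{IK}}}
\newcommand{\Papp}{\Phi^{\mathrm{app}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\Large\bf The Hamiltonian of the Isobe--Kakinuma model \\[0.5ex]
and Dirichlet's principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
V. Duch\^ene and T. Iguchi proved that the Isobe--Kakinuma model is a canonical
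Hamiltonian system, and that in shallow water its Hamiltonian agrees to high order
with that of the water wave problem.
We give short, self-contained proofs of both statements by writing the Hamiltonian
as a minimum of the energy over potentials which are polynomial in the vertical variable.
The error is then the square of a distance, and one explicit trial function bounds it.
The argument also gives the sign of the error and requires fewer derivatives.
\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}

Let a layer of ideal fluid of unit density, in irrotational motion under gravity $g$,
occupy the region
\[
\Omega=\{(\bx,z)\in\mathbf{R}^n\times\mathbf{R} \,;\, -h+b(\bx)<z<\eta(\bx,t)\}.
\]
We write $\Gamma$ for the free surface, $\Sigma$ for the bottom, and $\nabla$ for the
gradient in $\bx$ at fixed $z$. The height above the bottom and the depth of the layer are
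\[
y=z+h-b(\bx), \qquad H=h+\eta-b .
\]
The velocity potential $\Phi$ is recovered from its surface value $\phi$ by solving
\begin{equation}\label{intro:BVP}
\begin{cases}
 \Delta\Phi+\delta^{-2}\partial_z^2\Phi=0 & \mbox{in}\quad\Omega,\\
 \Phi=\phi & \mbox{on}\quad\Gamma,\\
 \nabla b\cdot\nabla\Phi-\delta^{-2}\partial_z\Phi=0 & \mbox{on}\quad\Sigma.
\end{cases}
\end{equation}
The parameter $\delta>0$ lets us treat two systems of units together.
In physical variables $\delta=1$. In nondimensional variables $h=g=1$, and $\delta$ is
the ratio of the mean depth to the typical wavelength.
By a theorem of V. E. Zakharov~\cite{Zakharov}, the pair $(\eta,\phi)$ evolves according to
the canonical equations for the Hamiltonian
\begin{equation}\label{intro:H}
\mathscr{H}(\eta,\phi)=\frac12a(\Phi)+\frac g2\int_{\mathbf{R}^n}\eta^2\dd\bx ,
\end{equation}
where
\[
a(u,v)=\iint_\Omega\bigl(\nabla u\cdot\nabla v+\delta^{-2}\partial_zu\,\partial_zv\bigr)\dd\bx\dd z,
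\qquad a(u)=a(u,u).
\]

M. Isobe~\cite{Isobe} and T. Kakinuma~\cite{Kakinuma} derived approximate equations by
prescribing the vertical structure of the potential in the variational principle of
J. C. Luke~\cite{Luke}. Given integers $0=p_0<p_1<\cdots<p_N$, the choice
\[
\Papp=\sum_{i=0}^Ny^{p_i}\phi_i(\bx,t)
\]
leads to the following system for $\eta$ and $\bphi=(\phi_0,\ldots,\phi_N)$, known as the
Isobe--Kakinuma model:
\begin{equation}\label{intro:IK}
\begin{cases}
 \displaystyle H^{p_i}\partial_t\eta=\sum_{j=0}^NL_{ij}\phi_j \qquad (i=0,1,\ldots,N),\\[3ex]
 \displaystyle \sum_{j=0}^NH^{p_j}\partial_t\phi_j+g\eta
 +\frac12\bigl(|\nabla\Papp|^2+\delta^{-2}(\partial_z\Papp)^2\bigr)\big|_{z=\eta}=0.
\end{cases}
\end{equation}
Here, with $0/0$ read as $0$,
\begin{align*}
L_{ij}f&=-\nabla\cdot\biggl(\frac{H^{p_i+p_j+1}}{p_i+p_j+1}\nabla f
 -\frac{p_jH^{p_i+p_j}}{p_i+p_j}f\nabla b\biggr)\\
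&\quad-\frac{p_iH^{p_i+p_j}}{p_i+p_j}\nabla b\cdot\nabla f
 +\frac{p_ip_jH^{p_i+p_j-1}}{p_i+p_j-1}\bigl(\delta^{-2}+|\nabla b|^2\bigr)f .
\end{align*}
R. Nemoto and T. Iguchi~\cite{NI} solved the initial value problem for~\eqref{intro:IK},
and T. Iguchi~\cite{Iguchi} justified the model in the shallow water regime.

V. Duch\^ene and T. Iguchi~\cite{DI} then established two theorems: the model is equivalent to
the canonical equations for a Hamiltonian $\HIK$ \cite[Theorem~3.4]{DI}, and
$\HIK-\mathscr{H}$ is $O(\delta^{4N+2})$ for $p_i=2i$ over a flat bottom and
$O(\delta^{4[N/2]+2})$ for $p_i=i$ over a general one \cite[Theorem~4.1]{DI}.
Their proof of the first theorem relies on the elliptic theory of~\cite{NI}.
The second is the harder one, since its order is about twice what the degree of $\Papp$ suggests.
To reach that order, they compare both Hamiltonians with that of a larger model, in which $N$ is
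replaced by $2N+2$. They control the two differences by six lemmas of~\cite{Iguchi}, which provide
estimates uniform in $\delta$, some of them in Sobolev spaces of negative order.
Their later work on interfacial waves~\cite{DI2} builds on~\cite{Iguchi} as well.

The purpose of this paper is to prove both theorems without these tools.
We use only the Lax--Milgram theorem and basic properties of Sobolev spaces.
The first theorem comes from a change of unknowns, which also exhibits $\HIK$ as a minimum.
By Pythagoras' theorem, $2(\HIK-\mathscr{H})$ is then the squared distance from $\Phi$ to the
admissible potentials. The square accounts for the doubled order, and the distance is bounded
by inserting a trial function. Thus the larger model disappears, and we need neither elliptic
regularity nor any estimate of $\phi_0,\ldots,\phi_N$ that is uniform in $\delta$.

The separate ingredients are known.
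G. Klopman, B. van Groesen, and M. W. Dingemans~\cite{KGD} obtained canonical models from
vertical profiles that vanish on the surface; see also C. E. Papoutsellis~\cite{Papoutsellis},
and~\cite{LAG} for the use of Dirichlet's principle in such models.
V. Duch\^ene~\cite{Duchene} interpreted~\eqref{intro:IK} as a Galerkin method.
Estimating an energy projection in a thin domain by means of an asymptotic expansion is the
method of M. Vogelius and I. Babu\v{s}ka~\cite{VB}.
Our trial function is the classical shallow water expansion (see D. Lannes~\cite[Chapter~3]{Lannes}),
and we bound its error through divergence-free fields, in the manner of W. Prager and
J. L. Synge~\cite{PS}. What we add is the observation that these ideas suffice for the theorems
of~\cite{DI} in full.

%------------------------------------------------------------------------------
\section{Preliminaries}

To keep it apart from powers of the depth, we write $\sH^k$ for the $L^2$ Sobolev space on
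$\mathbf{R}^n$, with norm $\|f\|_k=\|(1-\Delta)^{k/2}f\|_{L^2}$. We put
\[
\oH^k=\{f\in L^2_{\rm loc}\,;\,\nabla f\in\sH^{k-1}\},\qquad X=\oH^1\times(\sH^1)^N,
\]
and make $\oH^1$ a Banach space with the norm $\|\nabla f\|_0+\|f\|_{L^2(|\bx|<1)}$.
For integers $s>\frac n2$ and $0\leq k\leq s$ we have $\sH^s\subset L^\infty$ and the usual
product estimates
\begin{equation}\label{P:product}
\|f_1f_2\|_k\leq C\|f_1\|_s\|f_2\|_k,\qquad
\|f_1f_2\|_k\leq C\|f_1\|_{W^{k,\infty}}\|f_2\|_k .
\end{equation}
In this section and the next, we fix $h,g,\delta>0$, an integer $s>\frac n2$, and
$b\in W^{1,\infty}$. The elevation $\eta$ ranges over the open set
\[
U_b^s=\{\eta\in\sH^s\,;\,\inf H>0\}.
\]
By~\eqref{P:product}, multiplication by $H$ is bounded on $\sH^1$.
Partial Fr\'echet derivatives of functionals are written $D_\eta,D_\phi,\ldots$, and are regarded as
distributions on $\mathbf{R}^n$, that is, as variational derivatives.

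The energy of the model is
\[
E(\eta,\bphi)=\frac12a(\Papp)+\frac g2\|\eta\|_0^2 .
\]
Note that $\nabla(y^pf)=y^p\nabla f-py^{p-1}f\nabla b$. After integration over $0<y<H$, the term
$a(\Papp)$ therefore becomes the integral of a quadratic form in
$(\nabla\phi_0,\ldots,\nabla\phi_N,\phi_1,\ldots,\phi_N)$ whose coefficients are polynomials in
$H$ and $\nabla b$. Hence $E$ is given by a continuous polynomial on $\sH^s\times X$, and is smooth.
The same integration gives $a(y^{p_j}f,y^{p_i}\chi)=\langle L_{ij}f,\chi\rangle$ for test
functions $\chi$, so that $D_{\phi_i}E=\sum_jL_{ij}\phi_j$.
Since $\eta$ enters $a(\Papp)$ only as the upper limit of integration, \eqref{intro:IK} takes the
following form, as noted in~\cite{DI}:
\begin{equation}\label{P:IK}
H^{p_i}\partial_t\eta-D_{\phi_i}E=0\quad(0\leq i\leq N),\qquad
\sum_{j=0}^NH^{p_j}\partial_t\phi_j+D_\eta E=0 .
\end{equation}

The approximate potentials that vanish on $\Gamma$ are the functions
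\[
v_{\bpsi}=\sum_{i=1}^N(y^{p_i}-H^{p_i})\psi_i,\qquad \bpsi=(\psi_1,\ldots,\psi_N)\in(\sH^1)^N .
\]
The form $a$ is coercive on them (compare~\cite{NI}). The size of the constant will play no role.

\begin{lemma}\label{P:coercive}
For each $\eta\in U_b^s$ there is $c>0$ such that $a(v_{\bpsi})\geq c\|\bpsi\|_1^2$ for all
$\bpsi\in(\sH^1)^N$.
\end{lemma}

\begin{proof}[{\bf Proof}]
The coefficients of a polynomial in $y$ of degree at most $p_N$ are bounded by a constant times its
norm in $L^2(0,\inf H)$, because all norms on a finite-dimensional space are equivalent.
We apply this, for almost every $\bx$, to
\[
\partial_zv_{\bpsi}=\sum_{i=1}^Np_iy^{p_i-1}\psi_i,\qquad
\nabla v_{\bpsi}+(\partial_zv_{\bpsi})\nabla b
 =\sum_{i=1}^Ny^{p_i}\nabla\psi_i-\nabla\sum_{i=1}^NH^{p_i}\psi_i .
\]
The last sum does not depend on $y$, so $p_i\psi_i$ and $\nabla\psi_i$ are among the coefficients.
Squaring and integrating in $\bx$ gives the result.
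\end{proof}

%------------------------------------------------------------------------------
\section{Hamiltonian structure}

We replace the unknown $\phi_0$ by the surface value of $\Papp$ and keep the other unknowns:
\begin{equation}\label{H:change}
\phi=\phi_0+\sum_{i=1}^NH^{p_i}\phi_i,\qquad \bpsi=(\phi_1,\ldots,\phi_N).
\end{equation}
By~\eqref{P:product}, the map $(\eta,\bphi)\mapsto(\eta,\phi,\bpsi)$ and its inverse are continuous
polynomial maps of $\sH^s\times X$. We have $\Papp=\phi+v_{\bpsi}$, so in the new unknowns $E$
becomes the smooth functional
\[
F(\eta,\phi,\bpsi)=\frac12a(\phi+v_{\bpsi})+\frac g2\|\eta\|_0^2 .
\]
With $\omega=\sum_{i=1}^Np_iH^{p_i-1}\phi_i\in\sH^1$, the chain rule gives
\begin{equation}\label{H:chain}
D_{\phi_0}E=D_\phi F,\qquad
D_{\phi_i}E=H^{p_i}D_\phi F+D_{\psi_i}F\quad(i\geq1),\qquad
D_\eta E=D_\eta F+\omega D_\phi F .
\end{equation}
The products are well defined because $D_\phi F\in\sH^{-1}$.

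The Hamiltonian of~\cite{DI} is $\HIK(\eta,\phi)=E(\eta,{\bf S}(\eta)\phi)$, where
$\bphi={\bf S}(\eta)\phi$ solves
\begin{equation}\label{H:S}
\sum_{j=0}^NH^{p_j}\phi_j=\phi,\qquad
\sum_{j=0}^N(L_{ij}-H^{p_i}L_{0j})\phi_j=0\quad(1\leq i\leq N).
\end{equation}

\begin{lemma}\label{H:lemma}
For $(\eta,\phi)\in U_b^s\times\oH^1$, the system~\eqref{H:S} has exactly one solution
${\bf S}(\eta)\phi\in X$. It is characterized by $D_{\bpsi}F(\eta,\phi,\bpsi)=0$ and depends smoothly
on $(\eta,\phi)$. In particular $\HIK$ is smooth. Moreover,
\begin{equation}\label{H:min}
\HIK(\eta,\phi)=\min_{\bpsi\in(\sH^1)^N}F(\eta,\phi,\bpsi),
\end{equation}
and $D_\phi\HIK=D_\phi F$, $D_\eta\HIK=D_\eta F$, with the right-hand sides evaluated at this solution.
\end{lemma}

\begin{proof}[{\bf Proof}]
By~\eqref{H:chain}, the last $N$ equations of~\eqref{H:S} say that $D_{\bpsi}F=0$.
As $F$ is quadratic in $\bpsi$, we have $D_{\bpsi}F=A(\eta)\bpsi+B(\eta,\phi)$, where
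\[
\langle A(\eta)\bpsi,\bchi\rangle=a(v_{\bpsi},v_{\bchi}),\qquad
\langle B(\eta,\phi),\bchi\rangle=a(\phi,v_{\bchi}).
\]
Both $A$ and $B$ are smooth, being derivatives of $F$ at $\bpsi=0$.
By Lemma~\ref{P:coercive} and the Lax--Milgram theorem, $A(\eta):(\sH^1)^N\to(\sH^{-1})^N$ is invertible.
The unique critical point is thus $\bpsi=-A(\eta)^{-1}B(\eta,\phi)$. It is smooth in $(\eta,\phi)$
because inversion of operators is smooth, and it is a minimum because $A(\eta)$ is positive.
The last assertion follows from the chain rule and $D_{\bpsi}F=0$.
\end{proof}

We call $(\eta,\bphi)$, respectively $(\eta,\phi)$, \emph{regular} if it is a $C^1$ function of time
with values in $U_b^s\times X$, respectively $U_b^s\times\oH^1$. At each time the equations are
understood in the sense of distributions on $\mathbf{R}^n$.

\begin{theorem}\label{H:theorem}
Let $s>\frac n2$ be an integer and $b\in W^{1,\infty}$. The maps $\bphi\mapsto\phi$
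of~\eqref{H:change} and $\phi\mapsto\bphi={\bf S}(\eta)\phi$ give mutually inverse bijections between
the regular solutions $(\eta,\bphi)$ of~\eqref{intro:IK} and the regular solutions $(\eta,\phi)$ of
\begin{equation}\label{H:canonical}
\partial_t\eta=D_\phi\HIK,\qquad \partial_t\phi=-D_\eta\HIK .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~3.4 of~\cite{DI} assumes $m>\frac n2+1$, $b\in W^{m,\infty}$, $\eta(t)\in U_b^m$, and
$\phi(t)\in\oH^1$. It follows by taking $\delta=1$ and $s=m-1$, a choice which allows
$\partial_t\eta$ to have one derivative fewer than $\eta$. The regularity in time is left unspecified
in~\cite{DI}; here it serves only to apply Leibniz's rule to~\eqref{H:change}.
\end{remark}

\begin{proof}[{\bf Proof of Theorem~\ref{H:theorem}}]
Both maps are smooth, jointly with $\eta$, so they preserve regularity.
Put $r=\partial_t\eta-D_\phi F\in\sH^{-1}$. From~\eqref{H:chain} and
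$\partial_t\phi=\sum_jH^{p_j}\partial_t\phi_j+\omega\partial_t\eta$, the left-hand sides
in~\eqref{P:IK} are, in order,
\[
r,\qquad H^{p_i}r-D_{\psi_i}F\quad(1\leq i\leq N),\qquad \partial_t\phi+D_\eta F-\omega r .
\]
The model is therefore equivalent to
\[
D_{\bpsi}F=0,\qquad \partial_t\eta=D_\phi F,\qquad \partial_t\phi=-D_\eta F .
\]
By Lemma~\ref{H:lemma}, the first equation means $\bphi={\bf S}(\eta)\phi$, and when it holds the
other two are~\eqref{H:canonical}.
\end{proof}

%------------------------------------------------------------------------------
\section{Consistency}

We now work in nondimensional variables, so that $h=g=1$. Our $\mathscr{H}$, $\HIK$, and $\phi_i$ are
then the $\mathscr{H}^\delta$, $\mathscr{H}^{\mathrm{IK},\delta}$, and $\phi_i^\delta$ of~\cite{DI}.
We consider the same two cases as there, and attach an integer $K$ to each:
\begin{itemize}
\item[(H1)] $b\equiv0$ and $p_i=2i$ for $0\leq i\leq N$; we put $K=N$.
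\item[(H2)] $b$ is arbitrary and $p_i=i$ for $0\leq i\leq N$; we put $K=[N/2]$.
\end{itemize}

In this section $\eta$ and $b$ are bounded and Lipschitz, and $\inf H>0$.
Let $V$ be the space of functions in $\sH^1(\Omega)$ with zero trace on $\Gamma$; equivalently, $V$ is
the closure in $\sH^1(\Omega)$ of the restrictions of functions in $C_c^\infty(\{z<\eta(\bx)\})$.
Poincar\'e's inequality on vertical segments makes $a$ coercive on $V$. As usual, the solution
of~\eqref{intro:BVP} is the unique function, provided by the Lax--Milgram theorem, such that
\begin{equation}\label{C:weak}
\Phi\in\phi+V,\qquad a(\Phi,v)=0\quad\mbox{for all } v\in V .
\end{equation}

\begin{theorem}\label{C:theorem}
Assume {\rm (H1)} or {\rm (H2)}. Let $M>0$, and let $m>\frac n2+1$ be an integer with $m\geq2K+1$.
There is a constant $C=C(n,N,m,M)$ such that, whenever $\eta\in U_b^m$ and
$\|\eta\|_m+\|b\|_{W^{m,\infty}}\leq M$, we have
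\begin{equation}\label{C:estimate}
0\leq\HIK(\eta,\phi)-\mathscr{H}(\eta,\phi)\leq C\,\delta^{4K+2}\,\|\nabla\phi\|_{2K+1}^2
\end{equation}
for all $\delta\in(0,1]$ and $\phi\in\oH^{2K+2}$.
\end{theorem}

\begin{remark}
Theorem~4.1 of~\cite{DI} asserts that
\[
|\mathscr{H}-\HIK|\leq C\,\delta^{4K+2}\,\|\nabla\phi\|_{4K+3}\|\nabla\phi\|_0
\]
under the stronger hypotheses $m\geq4K+4$, $\|\eta\|_m+\|b\|_{W^{m+1,\infty}}\leq M$,
$H\geq c_0>0$, and $\phi\in\oH^m$. This is contained in~\eqref{C:estimate}, because the
Cauchy--Schwarz inequality in Fourier variables gives
$\|\nabla\phi\|_{2K+1}^2\leq\|\nabla\phi\|_{4K+2}\|\nabla\phi\|_0$.
\end{remark}

\begin{proof}[{\bf Proof of Theorem~\ref{C:theorem}}]
Every $v_{\bpsi}$ belongs to $V$. Hence $\phi+v_{\bpsi}-\Phi\in V$, and~\eqref{C:weak} gives
$a(\phi+v_{\bpsi})=a(\Phi)+a(\phi+v_{\bpsi}-\Phi)$. Subtracting~\eqref{intro:H} from~\eqref{H:min},
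we obtain
\begin{equation}\label{C:distance}
\HIK(\eta,\phi)-\mathscr{H}(\eta,\phi)=\frac12\min_{\bpsi\in(\sH^1)^N}a(\phi+v_{\bpsi}-\Phi).
\end{equation}
This proves the lower bound. For the upper bound we start from $u_0=\phi$ and define, for
$0\leq k\leq K$,
\begin{equation}\label{C:recursion}
\bQ_k=\int_{-1+b}^z\nabla u_k\dd z',\qquad w_k=-\nabla\cdot\bQ_k,\qquad
u_{k+1}=\int_\eta^zw_k\dd z' .
\end{equation}
None of these functions depends on $\delta$. Our trial function is
\[
u=\sum_{k=0}^K\delta^{2k}u_k .
\]

We first check that $u$ is admissible in~\eqref{C:distance}. Let $\mathcal{P}_d^l$ be the space of
scalar or vector polynomials in $y$ of degree at most $d$ with coefficients in $\sH^l$, normed by the
sum of the $\sH^l$ norms of the coefficients. The three operations in~\eqref{C:recursion}, namely
$\partial_{x_i}$, $\int_{-1+b}^z$, and $\int_\eta^z$, send a monomial $y^jf(\bx)$ to
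\[
y^j\partial_{x_i}f-jy^{j-1}f\,\partial_{x_i}b,\qquad
\frac{y^{j+1}}{j+1}f,\qquad \frac{y^{j+1}-H^{j+1}}{j+1}f ,
\]
respectively. By~\eqref{P:product}, the first maps $\mathcal{P}_d^l$ to $\mathcal{P}_d^{l-1}$ for
$1\leq l\leq m$, and the other two map $\mathcal{P}_d^l$ to $\mathcal{P}_{d+1}^l$ for $0\leq l\leq m$,
with bounds depending only on $n,d,m,M$. Since $\nabla u_0\in\mathcal{P}_0^{2K+1}$, induction on $k$ gives
\[
\bQ_k\in\mathcal{P}_{2k+1}^{2(K-k)+1},\qquad w_k\in\mathcal{P}_{2k+1}^{2(K-k)},\qquad
u_{k+1}\in\mathcal{P}_{2k+2}^{2(K-k)}\qquad(0\leq k\leq K),
\]
with norms at most $C\|\nabla\phi\|_{2K+1}$. As $0<y<H\leq C$ in $\Omega$, it follows that
$\bQ_k\in\sH^1(\Omega)^n$ and
\begin{equation}\label{C:w}
\|w_K\|_{L^2(\Omega)}\leq C\|\nabla\phi\|_{2K+1}.
\end{equation}
It also follows that $u-\phi\in\mathcal{P}_{2K}^1$. If $b\equiv0$, the same formulas show that each
$u_k$ is even in $y$, while $\bQ_k$ and $w_k$ are odd. So in both cases (H1) and (H2) only the powers
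$y^{p_0},\ldots,y^{p_N}$ occur in $u-\phi$. Since $u-\phi$ vanishes at $y=H$, it equals $v_{\bpsi}$ for
some $\bpsi\in(\sH^1)^N$.

It remains to estimate $a(u-\Phi)$. Let $v\in C_c^\infty(\{z<\eta(\bx)\})$. We have
$\nabla u_k=\partial_z\bQ_k$, with $\bQ_k=0$ on $\Sigma$ and $v=0$ near $\Gamma$. Two integrations by
parts, neither with a boundary term, therefore give
\[
\iint_\Omega\nabla u_k\cdot\nabla v\dd\bx\dd z
=-\iint_\Omega\bQ_k\cdot\nabla\partial_zv\dd\bx\dd z
=-\iint_\Omega w_k\,\partial_zv\dd\bx\dd z .
\]
By density the first and last members are equal for all $v\in V$. On the other hand,
$\delta^{-2}\partial_zu=\sum_{k=0}^{K-1}\delta^{2k}w_k$. Thus all terms of $a(u,v)$ cancel except one:
\[
a(u,v)=-\delta^{2K}\iint_\Omega w_K\,\partial_zv\dd\bx\dd z\qquad\mbox{for all } v\in V .
\]
We take $v=u-\Phi$. By~\eqref{C:weak} and $\|\partial_zv\|_{L^2(\Omega)}\leq\delta\,a(v)^{1/2}$,
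\[
a(v)=a(u,v)\leq\delta^{2K+1}\|w_K\|_{L^2(\Omega)}\,a(v)^{1/2}.
\]
Hence~\eqref{C:distance} yields
\[
\HIK(\eta,\phi)-\mathscr{H}(\eta,\phi)\leq\frac12a(u-\Phi)
\leq\frac12\delta^{4K+2}\|w_K\|_{L^2(\Omega)}^2 ,
\]
and~\eqref{C:w} completes the proof.
\end{proof}

%------------------------------------------------------------------------------
\end{document}
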